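\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\var}{var}
\newcommand{\M}{\mathrm M}
\newcommand{\R}{\mathbb R}
\newcommand{\intd}{\,\mathrm d}

\title{Sharp variation bounds for the centered maximal operator\\ of an arbitrary measure on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be any Radon measure on $\R$. We bound the variation of the centered maximal function $\M_\mu f$ by the $L\log L$ integral of the perimeters of the superlevelsets of $f$, with the optimal leading constant $\frac14$.

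We also determine, for every $N$, the exact best constant in $\var(\M_\mu f)\leq C\var(f)$ for functions with $N$ peaks and measures that are infinite on both half-lines. For the Hardy--Littlewood maximal operator we obtain new cases of the conjecture that it diminishes the variation.
\end{abstract}

\section{Introduction and main results}

For a nonzero Radon measure $\mu$ on $\R$ and $f:\R\to[0,\infty)$ the centered maximal function is
\[
\M_\mu f(x)=\sup\Bigl\{\frac1{\mu(B)}\int_Bf\intd\mu:B=(x-r,x+r),\ \mu(B)>0\Bigr\}.
\]
By the Besicovitch covering theorem its weak type and $L^p(\mu)$ bounds do not depend on $\mu$. We ask how much regularity $\M_\mu$ preserves independently of $\mu$. For Lebesgue measure we write $\M$, and in that case the following is known.

\begin{theorem}[Kurka \cite{Ku}]\label{theo_kurka}
We have $\var(\M f)\leq240004\var(f)$.
\end{theorem}

Here $\var$ is the pointwise variation. Throughout, $f$ is nonnegative with $\var(f)<\infty$. We denote the perimeter of its superlevelset by
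\[
P_f(\lambda)=\var(1_{\{f>\lambda\}}),
\]
so that the coarea formula reads $\var(f)=\int_0^\infty P_f$. We set $0\log0=0$.

Our main result is that an arbitrary measure costs at most one logarithm of this perimeter.

\begin{theorem}\label{theo_log}
For every $\mu$, every $f$ and every $0<\varepsilon\leq1$,
\[
\var(\M_\mu f)\leq\Bigl(\frac14+\varepsilon\Bigr)\int_0^\infty P_f(\lambda)\log P_f(\lambda)\intd\lambda+\frac{27}\varepsilon\var(f).
\]
If the first coefficient is replaced by a number below $\frac14$, then the inequality fails for every choice of the second one.
\end{theorem}

When the number of local maxima is prescribed we can give the exact constant. We say that $f$ has \emph{at most $N$ peaks} if there are no points $x_0<y_1<x_1<\dots<y_N<x_N$ with $f(y_i)<\min\{f(x_{i-1}),f(x_i)\}$ for all $i$. Define
\begin{equation}\label{eq_CN}
\Gamma(m_1,\dots,m_{2N-1})=\frac{\sum_{1\leq j\leq k\leq N}(m_{2j-1}+m_{2j}+\dots+m_{2k-1})^{-1}}{\sum_{i=1}^{2N-1}m_i^{-1}},
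\qquad
C_N=\sup_{m_i>0}\Gamma(m_1,\dots,m_{2N-1}).
\end{equation}

\begin{theorem}\label{theo_peaks}
Let $\mu((-\infty,0))=\mu((0,\infty))=\infty$ and let $f$ have at most $N$ peaks. Then
\[
\var(\M_\mu f)\leq C_N\var(f),
\]
and for each $N$ no smaller constant works for all such $\mu$ and $f$. Moreover,
\[
C_1=C_2=1,\qquad 1.0045<C_3\leq1.005,\qquad C_N=\tfrac14\log N+O(1).
\]
\end{theorem}

The constant $1$ also holds for functions with any number of peaks, as long as at most two of them are visible at each level.

\begin{theorem}\label{theo_two}
Assume that every set $\{f>\lambda\}$ has at most two connected components. Then $\var(\M_\mu f)\leq\var(f)$ for every $\mu$.
\end{theorem}

Both optimality statements come from one family, which we construct in Section~\ref{sec_example}.

\begin{example}\label{example}
For all $m_1,\dots,m_{2N-1}>0$ there is a nonconstant step function $f$ with $N$ peaks and $P_f\leq2N$ that has the following property. For every $\eta>0$ there is a measure $\mu$, infinite on both half-lines, with
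\[
\var(\M_\mu f)\geq\bigl(\Gamma(m_1,\dots,m_{2N-1})-\eta\bigr)\var(f).
\]
\end{example}

The main tool for the upper bounds is Proposition~\ref{pro_main}. Roughly speaking, we represent each component of $\{\M_\mu f>\lambda\}$ by the interval $I$ that maximizes $w=\int_I(f-\lambda)\intd\mu$. Then we let $f$ evolve by the total variation flow for exactly the time $w$. It turns out that the evolved function has mean $\lambda$ on $I$ and crosses the level $\lambda$ at both ends of $I$. Each pair of its peaks admits at most one such interval. After the change of variables from $\lambda$ to $w$, what remains are inequalities between sums of reciprocal masses.

\section{Further consequences}

\subsection{The Hardy--Littlewood maximal operator}

Theorems~\ref{theo_peaks} and~\ref{theo_two} apply to Lebesgue measure and to the counting measure on $\mathbb Z$. In the second case we extend a function on $\mathbb Z$ to be constant on each interval $[k,k+1)$. Together with the estimate \eqref{eq_CN_upper} below they give the following.

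\begin{corollary}\label{cor_HL}
The centered Hardy--Littlewood maximal operators on $\R$ and on $\mathbb Z$ do not increase the variation of functions whose superlevelsets have at most two components. For functions with at most $3$, $10$ or $100$ peaks they increase it at most by the factor $1.005$, $1.3$ or $1.85$ respectively.
\end{corollary}

\subsection{Smooth functions}

Slightly more than one derivative suffices for a bound that is uniform in the measure.

\begin{corollary}
Let $\alpha>0$ and let $f\in C^{1,\alpha}(\R)$ have compact support. Then $\sup_\mu\var(\M_\mu f)<\infty$.
\end{corollary}

\begin{proof}
List the components $J_1,J_2,\dots$ of $\{f'\neq0\}$ by decreasing length. Then $|J_i|=O(1/i)$, and as $f'$ vanishes at the ends of $J_i$ we get $|f(J_i)|=O(i^{-1-\alpha})$. By Sard's theorem $P_f=\sum_i1_{f(J_i)}$ almost everywhere. Since $p\log p\leq\sum_{i=1}^p(1+\log i)$, we obtain $\int P_f\log P_f\leq\sum_i(1+\log i)|f(J_i)|<\infty$. Now apply Theorem~\ref{theo_log}.
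\end{proof}

\section{Regularity of centered maximal functions}

Kinnunen \cite{Ki} proved that the Hardy--Littlewood maximal operator is bounded on $W^{1,p}(\R^d)$ for $p>1$, and Haj{\l}asz and Onninen \cite{HO} asked for the gradient bound at $p=1$. On the line the uncentered case is due to Tanaka \cite{Ta}, and with the best constant $1$ to Aldaz and P\'erez L\'azaro \cite{AP}. The centered case is Theorem~\ref{theo_kurka}, and its discrete analogue is due to Temur \cite{Te}. The recent preprints \cite{OA,Lo} establish the centered gradient bound for Lebesgue measure in higher dimensions.

It is conjectured that Theorem~\ref{theo_kurka} and its discrete analogue hold with constant $1$, see \cite{BCHP,BW,CW}. Bilz and Weigt \cite{BW} proved this for a class of functions that contains the characteristic functions, and Hagelstein, Kosz and Stempak \cite{HKS} treated simple functions with gaps between their pieces. These are the results closest to Corollary~\ref{cor_HL}. They make use of regions where $f$ vanishes, whereas we put no condition on the values of $f$ between its peaks. The constant $1$ is also known for the heat and Poisson maximal operators \cite{CS}, for nontangential operators of aperture at least $\frac13$ \cite{Ra}, and for radially decreasing kernels acting on characteristic functions \cite{CW}.

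We do not settle this conjecture. For Lebesgue measure and unbounded $P_f$ our results do not recover Theorem~\ref{theo_kurka} either. They determine what is true independently of the measure, and we know of no earlier variation bound for the centered operator in that generality. In particular, $C_3>1$ means that a proof of the conjecture has to use a special property of Lebesgue measure already for functions with three peaks.

The strategy of applying the coarea formula to the maximal function, and of controlling the perimeter of each superlevelset by a few well chosen balls, is taken from Weigt \cite{We1,We2}. In \cite{We2} the balls are selected by their radius. We select by excess mass, because this can be tracked from one level to the next. The total variation flow of step functions is described by Bonforte and Figalli \cite{BF}. Its properties in Lemma~\ref{lem_flow} are known in essence: the first is the taut string property \cite{DK}, and the second underlies the spectral decomposition in \cite{BBCN}. Representing a component by its highest peak is the elder rule from persistent homology. We prove everything that we need about these notions.

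\section{Proofs of the main results}

We first reduce to finite sequences and prove the main tool. Then we deduce the three upper bounds, starting with the simplest one.

\subsection{Reduction to sequences}

A \emph{sequence} consists of values $g_1,\dots,g_n\geq0$ and masses $m_1,\dots,m_n>0$. We always set $g_0=g_{n+1}=0$. A \emph{block} is a set of indices $(a,b]=\{a+1,\dots,b\}$ with $0\leq a<b\leq n$. Its mass and its \emph{excess} over $\lambda>0$ are
\[
m(I)=\sum_{i\in I}m_i,\qquad e_\lambda(I)=\sum_{i\in I}m_i(g_i-\lambda).
\]
Two blocks are \emph{adjacent} if one arises from the other by adding one index. This turns the set of blocks with positive excess into a graph. We call its connected components \emph{clusters} and denote their number by $c_g(\lambda)$.

The \emph{components} of $\{g\geq\lambda\}$ are the maximal blocks contained in it. Their number is
\[
n_g(\lambda)=\#\{a:g_a<\lambda\leq g_{a+1}\}.
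\]
This function is left-continuous, and
\begin{equation}\label{eq_varg}
\var(g):=\sum_{i=1}^{n-1}|g_{i+1}-g_i|=2\int_0^\infty n_g-g_1-g_n.
\end{equation}

A step function is a function that is constant on each of finitely many intervals which partition $\R$. Single points count as intervals.

\begin{lemma}\label{lem_step}
It suffices to prove the upper bounds in Theorems~\ref{theo_log}, \ref{theo_peaks} and~\ref{theo_two} for step functions.
\end{lemma}

\begin{proof}
Each right hand side has the form $\int\Phi(P_f)$ with $\Phi(0)=0$ and $\Phi(p)\geq p$. We may assume that it is finite. For $\delta>0$ and $0<\theta<1$ let
\[
\tilde f=\delta\sum_{k\geq0}1_{\{f>(k+\theta)\delta\}}.
\]
Then $\int\Phi(P_{\tilde f})=\delta\sum_k\Phi(P_f((k+\theta)\delta))$, and the mean of this quantity over $\theta$ is $\int\Phi(P_f)$. Choose $\theta$ with $\int\Phi(P_{\tilde f})\leq\int\Phi(P_f)$. Then $\tilde f$ is a step function, and it inherits from $f$ the assumptions on peaks and on components. Since $|\tilde f-f|\leq\delta$ we have $|\M_\mu\tilde f-\M_\mu f|\leq\delta$. Let $\delta\to0$ and use the lower semicontinuity of the variation.
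\end{proof}

\begin{lemma}\label{lem_reduction}
Let $f$ be a step function, $x_1<\dots<x_K$ and $\eta>0$. Then there is a sequence whose values $g_1,\dots,g_n$ are values of $f$ at increasing points, and such that
\[
\sum_{k=1}^{K-1}|\M_\mu f(x_{k+1})-\M_\mu f(x_k)|\leq2\int_0^\infty c_g-g_1-g_n+\eta.
\]
If $\mu$ is infinite on both half-lines, then $m_1$ and $m_n$ can be made arbitrarily large while all other data stay fixed.
\end{lemma}

\begin{proof}
Among the steps of $f$ with positive measure let $J$ be the first one, and let $\alpha$ be the value of $f$ on $J$. Balls whose right endpoint lies in $J$ or just beyond it show that $\M_\mu f(x)\geq\alpha$ for all sufficiently negative $x$. The corresponding statement holds on the right for the value $\beta$ on the last such step. Adding points does not decrease the left hand side, so we may assume $\M_\mu f(x_1)\geq\alpha$ and $\M_\mu f(x_K)\geq\beta$.

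Choose balls $B_k$ centered at $x_k$ on which the mean of $f$ exceeds $\M_\mu f(x_k)-\eta/(2K^2)$. Let the finite set $E$ consist of the endpoints of these balls and of the steps of $f$, and of one further point far out on each side. The points of $E$ and the open intervals between them partition $(\min E,\max E)$. Let $Q_1,\dots,Q_n$ be the pieces with positive measure from left to right. Set $m_i=\mu(Q_i)$ and let $g_i$ be the value of $f$ on $Q_i$. If the two outer points are far enough out, then $g_1=\alpha$ and $g_n=\beta$. Moving them further out gives the last assertion of the lemma. For a block $I$ write $Q_I=\bigcup_{i\in I}Q_i$. Each $B_k$ equals some $Q_{I_k}$ up to a $\mu$-null set.

Fix $\lambda>0$. We claim that if $I_k$ and $I_l$ belong to the same cluster, then $x_k$ and $x_l$ belong to the same component of $\{\M_\mu f>\lambda\}$. Let $U=\{t:0<\operatorname{dist}(t,E)<\delta\}$ and let $\nu$ be the restriction of $\mu$ to $\R\setminus U$. Note that $\mu(U)\to0$ as $\delta\to0$. Let $I\subset I'$ be equal or adjacent blocks with positive excess. Consider the bounded open intervals $B$ with
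\[
Q_I\subset B\subset Q_{I'}\quad\text{up to $\nu$-null sets,}
\]
and let $X(I,I')$ be the set of their centers. As $f$ is constant on $Q_{I'}\setminus Q_I$, each such $B$ satisfies
\[
\int_B(f-\lambda)\intd\mu\geq\min\{e_\lambda(I),e_\lambda(I')\}-2\mu(U)\sup|f-\lambda|.
\]
There are only finitely many blocks, so for small $\delta$ the right hand side is always positive and $\nu(Q_I)>0$. In particular $X(I,I')\subset\{\M_\mu f>\lambda\}$. Any two admissible intervals $B$ intersect, and every open interval between their intersection and their union is admissible. Hence $X(I,I')$ is an interval. It contains $X(I,I)$ and $X(I',I')$. These sets are not empty: for $X(I,I)$, extend the convex hull of $Q_I$ by $\delta/2$ at each of its closed ends. Since $x_k\in X(I_k,I_k)$, the claim follows by going along a path in the cluster.

Let $\rho(\lambda)\leq K$ be the number of maximal runs of consecutive $k$ with $\M_\mu f(x_k)>\lambda$. Different runs lie in different components of $\{\M_\mu f>\lambda\}$. Outside a set of $\lambda$ of measure at most $\eta/(2K)$, every $k$ in a run has $e_\lambda(I_k)>0$, and then the claim gives $\rho(\lambda)\leq c_g(\lambda)$. Thus $2\int\rho\leq2\int c_g+\eta$. By \eqref{eq_varg} the left hand side in the lemma equals $2\int\rho-\M_\mu f(x_1)-\M_\mu f(x_K)$, which finishes the proof.
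\end{proof}

\subsection{The main tool}

A \emph{plateau} of $g$ is a maximal set $S$ of consecutive indices in $\{0,\dots,n+1\}$ on which $g$ is constant. We write $g_S$ for its value. A plateau that contains neither $0$ nor $n+1$ is a \emph{peak} if both its neighbors are lower, and a \emph{valley} if both are higher. Peaks and valleys alternate, beginning and ending with a peak. We denote the set of all of them by $\mathcal S(g)$.

We define the total variation flow $(g^w)_{w\geq0}$ with $g^0=g$ as follows. Each peak $S$ sinks with speed $1/m(S)$, each valley $S$ rises with speed $1/m(S)$, and the other plateaus rest. When neighboring plateaus meet we restart with the new plateaus. At each restart their number decreases, so after finitely many restarts $g^w=0$. The masses $m_i$ never change. Every jump $g^w_{a+1}-g^w_a$ keeps its sign until it vanishes, and then it stays zero. In particular the number of peaks does not increase. Set
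\[
Z_a(w)=\sum_{i=1}^am_i(g_i-g^w_i),\qquad0\leq a\leq n.
\]

\begin{lemma}\label{lem_flow}
The flow has the following properties.
\begin{enumerate}
\item[(i)] We have $0\leq Z_a(w)\leq w$. If $g^w_a<g^w_{a+1}$ then $Z_a(w)=0$, and if $g^w_a>g^w_{a+1}$ then $Z_a(w)=w$.
\item[(ii)] We have $n_{g^w}\leq n_g$, and for every Borel function $\varphi\geq0$,
\[
\int_0^\infty\sum_{S\in\mathcal S(g^w)}\frac{\varphi(g^w_S)}{m(S)}\intd w=\int_0^\infty\varphi(\lambda)n_g(\lambda)\intd\lambda.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Between restarts, $Z_a'$ is the number of peaks minus the number of valleys in $\{1,\dots,a\}$, where a partly covered one counts with the covered fraction of its mass. By alternation this number lies in $[0,1]$. It is $0$ at an upward jump and $1$ at a downward jump. A jump that is present at time $w$ was present with the same sign at all earlier times. This proves (i).

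The function $n_{g^w}$ is the sum of the characteristic functions of the intervals $(g^w_a,g^w_{a+1}]$ over the upward jumps. Each peak provides the upper end of exactly one of these intervals, and each valley provides the lower end of exactly one. These ends move inwards with speed $1/m(S)$, all other ends rest, and finally the intervals vanish. This proves (ii).
\end{proof}

We call a block $(a,b]$ \emph{balanced} for a sequence $h$ if the weighted mean $\lambda$ of $h$ on it satisfies
\[
h_a<\lambda\leq h_{a+1},\qquad h_b\geq\lambda>h_{b+1}.
\]
Define
\[
W(h)=\sum_{I\text{ balanced for }h}\frac1{m(I)},\qquad V(h)=\sum_{S\in\mathcal S(h)}\frac1{m(S)}.
\]
By Lemma~\ref{lem_flow} we have $\int n_g=\int V(g^w)\intd w$. The next proposition is the counterpart of this identity for the maximal function.

\begin{proposition}\label{pro_main}
Every sequence $g$ satisfies
\[
\int_0^\infty c_g(\lambda)\intd\lambda\leq\int_0^\infty W(g^w)\intd w.
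\]
\end{proposition}

\begin{proof}
Let $\lambda>0$ be different from the finitely many means of $g$ over blocks. In a given cluster choose a block $I=(a,b]$ with maximal excess, and set $w=e_\lambda(I)$. We show that $I$ is balanced for $g^w$.

For $0\leq s\leq n$ let
\[
G(s)=\sum_{i=1}^sm_i(g_i-\lambda),\qquad H(s)=\sum_{i=1}^sm_i(g^w_i-\lambda)=G(s)-Z_s(w).
\]
By the choice of $\lambda$ the function $G$ is injective, and $G(b)-G(a)=w$. Let $A\subset\{0,\dots,n\}$ be the maximal set of consecutive indices which contains $a$ and on which $G<G(b)$. It lies to the left of $b$. All blocks $(s,b]$ with $s\in A$ belong to the cluster of $I$, so $a$ is the unique minimizer of $G$ on $A$.

Let $s$ be the smallest minimizer of $H$ on $A$. By Lemma~\ref{lem_flow}(i) we have $H(s)\leq H(a)\leq G(a)$. If $t\in\{0,\dots,n\}\setminus A$ is a neighbor of $A$, then
\[
H(t)\geq G(t)-w\geq G(b)-w=G(a)\geq H(s).
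\]
For the left neighbor the second inequality is strict, because it differs from $b$. Hence $H(s+1)\geq H(s)$, and $H(s-1)>H(s)$ unless $s=0$. In either case
\[
g^w_s<\lambda\leq g^w_{s+1}.
\]
This is an upward jump, so $Z_s(w)=0$ and $G(s)=H(s)\leq G(a)$. Therefore $s=a$.

The flow commutes with reversing the order of the indices, so the same argument gives $g^w_b\geq\lambda>g^w_{b+1}$. Thus $Z_b(w)-Z_a(w)=w$, which means $H(b)=H(a)$. So $g^w$ has mean $\lambda$ on $I$, and $I$ is balanced for $g^w$.

Different clusters give different blocks. Consequently, for almost every $\lambda$,
\[
c_g(\lambda)\leq\#\{I:w=e_\lambda(I)\text{ is positive and $I$ is balanced for }g^w\}.
\]
For each fixed $I$ the map $\lambda\mapsto e_\lambda(I)$ is affine with slope $-m(I)$. Integrate in $\lambda$ and change variables separately for each $I$.
\end{proof}

It remains to count balanced blocks. Order the peaks of $h$ by their height and break ties arbitrarily. The words higher and lower will refer to this total order. The \emph{leader} of a component of $\{h\geq\lambda\}$ is the highest peak in it. A balanced block with mean $\lambda$ begins with a component of $\{h\geq\lambda\}$ and ends with one. We call these its first and last component. If they coincide, then $h$ is constant on the block and the block is a peak.

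\begin{lemma}\label{lem_unique}
Let $I$ and $I'$ be balanced for $h$. If their first components intersect and their last components intersect, then $I=I'$. In particular a balanced block is determined by the leaders of its first and last component.
\end{lemma}

\begin{proof}
Let the means be $\lambda\leq\lambda'$. Then the first and last component of $I'$ are contained in those of $I$. Hence $I'\subset I$ and $h\geq\lambda$ on $I\setminus I'$. It follows that
\[
0=\sum_{i\in I}m_i(h_i-\lambda)\geq\sum_{i\in I'}m_i(h_i-\lambda)=(\lambda'-\lambda)m(I').
\]
So $\lambda=\lambda'$, the components agree, and $I=I'$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo_two}}

Let $h$ be a sequence with $n_h\leq2$. A balanced block which is not a peak consists of the two components of $\{h\geq\lambda\}$ and the gap between them. This gap contains a valley. Suppose that the gaps of two such blocks, with means $\lambda\leq\lambda'$, share an index. On each side of that index there is exactly one component for $\lambda$ and one for $\lambda'$, and the former contains the latter. By Lemma~\ref{lem_unique} the blocks coincide. So we can assign to the balanced blocks distinct elements of $\mathcal S(h)$ contained in them, and $W(h)\leq V(h)$.

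By Lemma~\ref{lem_step} we may assume that $f$ is a step function. The sequence $g$ from Lemma~\ref{lem_reduction} has $n_g\leq2$, and so $n_{g^w}\leq2$ for all $w$. Proposition~\ref{pro_main} and Lemma~\ref{lem_flow}(ii) give $\int c_g\leq\int n_g$. By \eqref{eq_varg} the right hand side in Lemma~\ref{lem_reduction} is at most $\var(g)+\eta\leq\var(f)+\eta$. \qed

\subsection{Proof of Theorem~\ref{theo_peaks}}

Sending the last two masses in \eqref{eq_CN} to infinity shows that $C_N$ is nondecreasing in $N$. Let $h$ have at most $N$ peaks. By Lemma~\ref{lem_unique} the balanced blocks correspond to distinct pairs of peaks, where the two peaks may be equal. Each block contains its two peaks and all peaks and valleys between them. Inserting the masses of the elements of $\mathcal S(h)$ into \eqref{eq_CN} we obtain
\[
W(h)\leq C_NV(h).
\]
Clearly $C_1=1$, and $C_2=1$ because $(m_1+m_2+m_3)^{-1}\leq m_2^{-1}$.

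Let $f$ be a step function and take $g$ from Lemma~\ref{lem_reduction}. All $g^w$ have at most $N$ peaks. Let $\tau$ be the first time at which at most two are left. By Lemma~\ref{lem_flow}(ii), applied to $g^\tau$, we have $2\int_\tau^\infty V(g^w)\intd w=2\int n_{g^\tau}\geq g^\tau_1+g^\tau_n$. With Proposition~\ref{pro_main} and \eqref{eq_varg} we get
\begin{align*}
2\int c_g-g_1-g_n
&\leq\var(g)+2(C_N-1)\int_0^\tau V(g^w)\intd w\\
&\leq C_N\var(g)+(C_N-1)(g_1-g^\tau_1+g_n-g^\tau_n)\\
&\leq C_N\var(f)+(C_N-1)\Bigl(\frac\tau{m_1}+\frac\tau{m_n}\Bigr),
\end{align*}
where the last step uses Lemma~\ref{lem_flow}(i). For $w<\tau$ some peak $(a,b]$ of $g^w$ contains neither $1$ nor $n$, so that $w=Z_b(w)-Z_a(w)\leq\sum_{1<i<n}m_ig_i$. Thus $\tau$ stays bounded as $m_1,m_n\to\infty$. This proves the inequality. Its optimality is Example~\ref{example}.

It remains to estimate $C_N$. If $\sum\theta_i=1$, then the Cauchy--Schwarz inequality gives
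\begin{equation}\label{eq_cs}
\frac1{\sum m_i}\leq\sum\frac{\theta_i^2}{m_i}.
\end{equation}
We call $2s+1$ consecutive indices that begin with an odd one a \emph{window of span $s$}. An even index lies in at most $s$ such windows, and an odd index in at most $s+1$. For $s\geq1$ apply \eqref{eq_cs} with the weights $\theta/s$ on the even indices and $(1-\theta)/(s+1)$ on the odd ones. With $\ell=\sum_{s=1}^{N-1}1/s$ and $\theta=(\ell+1)/(2\ell)$ we find for $N\geq2$ that
\begin{equation}\label{eq_CN_upper}
C_N\leq\max\{\theta^2\ell,\ 1+(1-\theta)^2\ell\}=\frac{(\ell+1)^2}{4\ell}=\frac14\log N+O(1).
\end{equation}
In the other direction,
\begin{equation}\label{eq_CN_lower}
C_N\geq\Gamma(1,\dots,1)=\frac1{2N-1}\sum_{s=0}^{N-1}\frac{N-s}{2s+1}\geq\frac14\log N-\frac14.
\end{equation}
For $N=3$ use \eqref{eq_cs} with the weights
\[
(0.063,\,0.89,\,0.047),\qquad(0.047,\,0.89,\,0.063),\qquad(0.032,\,0.456,\,0.024,\,0.456,\,0.032)
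\]
on the windows $\{1,2,3\}$, $\{3,4,5\}$ and $\{1,\dots,5\}$. Their squares add up to less than $0.005$ at each odd index and to less than $1.001$ at each even index. So $C_3\leq1.005$. Finally,
\[
\Gamma\bigl(\tfrac1{20},1,\tfrac1{20},1,\tfrac1{20}\bigr)=\tfrac1{62}\bigl(60+\tfrac{20}{11}+\tfrac{20}{43}\bigr)>1.0045,
\]
which completes the proof. \qed

\subsection{Proof of Theorem~\ref{theo_log}}

The total number of peaks can be far larger than the number of components at any one level. To see only the latter we truncate the sequence to suitable ranges of heights. Truncation creates a few new peaks and valleys whose masses we may not use. The next lemma allows for them.

\begin{lemma}\label{lem_windows}
Let $1\leq d<D$ be integers and $m_1,\dots,m_{2N-1}>0$. Let at most $d$ indices be called exceptional, and let $\Sigma$ be the sum of $1/m_i$ over the others. Let $\mathcal E$ be a set of windows of span at least $d$. Assume that each window is owned by one of its two end indices, and that each index owns at most $D$ windows on each side. Then
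\[
\sum_{J\in\mathcal E}\frac1{m(J)}\leq\Bigl(\frac14\log\frac Dd+4\Bigr)\Sigma.
\]
\end{lemma}

\begin{proof}
For a window of span $s\leq D$ apply \eqref{eq_cs} with equal weights on its nonexceptional indices, of which there are at least $2s+1-d$. All windows of span $s$ together contribute at most $\Sigma$ times
\[
\frac{s+1}{(2s+1-d)^2}\leq\frac1{(2-d/s)^2s}\leq\frac1{4s}+\frac{3d}{4s^2}.
\]
For the first inequality put $u=2s-d$ and note that $(2-d/s)^2s(s+1)\leq u^2+2u$. The second one follows from the convexity of $x\mapsto(2-x)^{-2}$ on $[0,1]$. The sum over $d\leq s\leq D$ is at most $\frac14\log(D/d)+2$.

Shorten each of the remaining windows to span $D$, keeping its owner as an end. Each window of span $D$ arises at most $2D$ times and has at least $D+1$ nonexceptional indices. Each index lies in at most $D+1$ of them. By \eqref{eq_cs} these windows contribute at most $2\Sigma$.
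\end{proof}

Write $n_h^*(\lambda)=\max\{n_h(\lambda),n_h(\lambda+),1\}$ for $\lambda\geq0$.

\begin{proposition}\label{pro_log}
For every sequence $h$ and $0<\varepsilon\leq1$,
\[
W(h)\leq\sum_{S\in\mathcal S(h)}\frac{(\frac14+\varepsilon)\log n_h^*(h_S)+12/\varepsilon}{m(S)}.
\]
\end{proposition}

\begin{proof}
The balanced blocks which are peaks contribute at most $V(h)$. For any other balanced block let $T$ be the lower and $T'$ the higher of the leaders of its first and last component. We call $T'$ a \emph{partner} of $T$. By Lemma~\ref{lem_unique} the pair $(T,T')$ determines the block. The mean of the block is at most $h_T$, so $T'$ is also the leader of its component of $\{h\geq h_T\}$. Hence $T$ and all its partners lie in distinct components of $\{h\geq h_T\}$.

On each side of $T$ number its partners $1,2,\dots$, moving away from $T$. Choose an integer $L$ with $4/\varepsilon\leq\log L\leq4/\varepsilon+1$. Fix $j\geq0$ and set $d=L^j$ and $D=L^{j+1}$. Let $\mathcal B_j$ be the set of blocks for which the number $i$ of $T'$ satisfies $d\leq i<D$. We claim that
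\begin{equation}\label{eq_class}
\sum_{I\in\mathcal B_j}\frac1{m(I)}\leq\Bigl(\frac14\log L+4\Bigr)\sum_{S\in\mathcal S(h),\ n_h^*(h_S)>d/2}\frac1{m(S)}.
\end{equation}

The set $\{n_h>d/2\}$ is a finite union of maximal intervals $(\alpha,\beta]$, which we call \emph{bands}. For a block in $\mathcal B_j$ we have $n_h(h_T)\geq i+1>d/2$, so $h_T$ lies in a band. Fix a band and consider the truncated sequence
\[
\tilde h=\min\{\max\{h,\alpha\},\beta\}-\alpha.
\]
Call an element of $\mathcal S(\tilde h)$ exceptional if $h$ takes a value outside $[\alpha,\beta]$ on it. Each exceptional peak contains a component of $\{h>\beta\}$, so there are at most $n_h(\beta+)\leq d/2$ of them. Exceptional valleys occur only if $\alpha>0$, and they separate components of $\{h\geq\alpha\}$. So there are at most $n_h(\alpha)\leq d/2$ of them.

A nonexceptional element $S$ is a peak of $h$ with $h_S\in(\alpha,\beta]$ or a valley of $h$ with $h_S\in[\alpha,\beta)$. Therefore $n_h^*(h_S)>d/2$, and $S$ does not occur as a nonexceptional element for any other band.

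Now enumerate $\mathcal S(\tilde h)$ from left to right, and let $I\in\mathcal B_j$ have $h_T\in(\alpha,\beta]$. Then $T$ is a peak of $\tilde h$. Each partner of $T$ lies in a peak of $\tilde h$, which in turn lies in the partner's component of $\{h\geq h_T\}$. So these peaks of $\tilde h$ are distinct. Assign to $I$ the window that reaches from $T$ to the peak of $\tilde h$ containing $T'$, and let $T$ own it. This window has span at least $i\geq d$. All its elements are subsets of $I$, so its mass is at most $m(I)$.

Blocks with the same $T$ give different windows. Two blocks with different lower peaks could only give the same window if each of these peaks were a partner of the other, and this is impossible. Each $T$ owns at most $D$ windows on each side. Thus Lemma~\ref{lem_windows} applies, and summing over the bands proves \eqref{eq_class}.

An element $S$ with $n_h^*(h_S)=r$ occurs in \eqref{eq_class} only if $L^j<2r$, that is, for at most $2+\log r/\log L$ values of $j$. So the total coefficient of $1/m(S)$ is at most
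\[
1+\Bigl(\frac14\log L+4\Bigr)\Bigl(2+\frac{\log r}{\log L}\Bigr)\leq\Bigl(\frac14+\varepsilon\Bigr)\log r+\frac{12}\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_log}]
We may assume that $f$ is a step function. Subtracting its minimum changes neither side, so we may also assume $\min f=0$. Take $g$ from Lemma~\ref{lem_reduction}. We have $n^*_{g^w}\leq n^*_g$. Propositions~\ref{pro_main} and~\ref{pro_log}, and Lemma~\ref{lem_flow}(ii) with $\varphi=(\frac14+\varepsilon)\log n_g^*+12/\varepsilon$, yield
\[
2\int c_g\leq\Bigl(\frac14+\varepsilon\Bigr)\int2n_g\log n_g+\frac{24}\varepsilon\int n_g.
\]
For almost every $\lambda$ with $n_g(\lambda)\geq1$ the set $\{f>\lambda\}$ is a proper subset of $\R$ with at least $n_g(\lambda)$ components. Hence $n_g\leq P_f$ and $2n_g\leq P_f+2$, and so $2n_g\log n_g\leq P_f\log P_f+2P_f$. Since $\frac52+24/\varepsilon\leq27/\varepsilon$, the inequality follows from Lemma~\ref{lem_reduction}.

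For the optimality take Example~\ref{example} with all $m_i=1$. It satisfies $\int P_f\log P_f\leq\log(2N)\var(f)$. Compare this with \eqref{eq_CN_lower} and let $N\to\infty$.
\end{proof}

\subsection{Construction of the example}\label{sec_example}

We arrange that every pair of peaks of $f$ creates its own peak of $\M_\mu f$. Set $q_0=0$, and for $1\leq k\leq N$ set $p_k=4^k$ and $q_k=p_k+1/k$. With $c=\max_i1/m_i$ define
\[
f=c+\sum_{k=1}^N\frac{1_{[p_k,q_k)}}{m_{2k-1}}-\sum_{k=1}^{N-1}\frac{1_{[q_k,p_{k+1})}}{m_{2k}}.
\]
Then $f\geq0$ has $N$ peaks, $P_f\leq2N$ and $\var(f)=2\sum_i1/m_i$. For large $R$ let
\[
\mu=\sum_{k=1}^Nm_{2k-1}\delta_{p_k}+\sum_{k=1}^{N-1}m_{2k}\delta_{q_k}+R(\delta_{q_0}+\delta_{q_N})+1_{\R\setminus[q_0,q_N]}\intd x.
\]
The measure $(f-c)\mu$ consists of the alternating charges $+1,-1,\dots,+1$ at $p_1,q_1,\dots,p_N$. So $\int_B(f-c)\intd\mu\leq1$ for every ball $B$.

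Suppose that the mean of $f$ on $B$ exceeds $c+1/R$. Then $B$ contains neither $q_0$ nor $q_N$, and its first and last atom are $p_j$ and $p_k$ for some $j\leq k$. Hence its center lies in
\[
X_{jk}=\Bigl[\frac{q_{j-1}+p_k}2,\frac{p_j+q_k}2\Bigr].
\]
These compact intervals are pairwise disjoint. Indeed, for $j<k$ we have $p_j+q_k<q_j+p_k$, so $X_{jk}$ lies to the left of $X_{j+1,k}$. Also $p_k+q_k<q_0+p_{k+1}$, so $X_{kk}$ lies to the left of $X_{1,k+1}$.

Outside their union we have $\M_\mu f\leq c+1/R$. The point $(p_j+p_k)/2$ belongs to $X_{jk}$, and a ball slightly larger than $[p_j,p_k]$ shows that
\[
\M_\mu f\Bigl(\frac{p_j+p_k}2\Bigr)\geq c+\frac1{m_{2j-1}+\dots+m_{2k-1}}.
\]
Therefore
\[
\var(\M_\mu f)\geq2\sum_{j\leq k}\Bigl(\frac1{m_{2j-1}+\dots+m_{2k-1}}-\frac1R\Bigr)=\Gamma(m_1,\dots,m_{2N-1})\var(f)-\frac{N(N+1)}R.
\]
For $R$ large enough this is the assertion of Example~\ref{example}. \qed

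\end{document}
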